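\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcx}{\mathfrak{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}

\title{An elementary count of theta characteristics of $K_4$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus 3 over a nonarchimedean field, and suppose that
its skeleton $\Gamma$ is a metric $K_4$. Chan and Jiradilok proved that each
of the seven effective theta characteristics of $\Gamma$ is the specialization
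of exactly four of the 28 effective theta characteristics of $X$. We give a
short, elementary proof that works in every residue characteristic. It
consists of comparing the five coefficients of a binary quartic with those of
a square, followed by a parity argument on $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of a theorem of Chan
and Jiradilok relating classical and tropical theta characteristics. Let $K$
be a complete, algebraically closed, nontrivially valued nonarchimedean field.
As in \cite{cj}, we call a smooth, proper curve of genus 3 over $K$ a
\emph{$K_4$-curve} if its minimal Berkovich skeleton is the complete graph
$K_4$, with arbitrary edge lengths.

Such a curve is a plane quartic, and its effective theta characteristics
correspond to its 28 bitangents. Its skeleton has only seven effective theta
characteristics \cite{zharkov}. In connection with a question from
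\cite{blmpr}, Chan and Jiradilok showed that the specialization map of
\cite{baker} distributes the 28 evenly among the seven.

\begin{theorem}[Chan--Jiradilok]\label{t:intro}
If $X$ is a $K_4$-curve with minimal skeleton $\Gamma$, then each of the seven
effective theta characteristics of $\Gamma$ is the specialization of exactly
four of the 28 effective theta characteristics of $X$.
\end{theorem}

\noindent The number 28 presupposes $\operatorname{char}K\ne2$. We assume this
everywhere except in Remark~\ref{r:char2}, which settles the remaining case.
We place no restriction on the residue characteristic.

The original proof constructs a piecewise linear map $\Gamma\to\RR^2$ and
lifts it to a canonical embedding of $X$ by means of rigid divisors. It then
locates the bitangents using Caporaso and Sernesi's results on limits of
bitangents \cite{cs} and Osserman and Rabinoff's theorem on nonproper tropical
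intersections \cite{or}. Two later proofs apply in every genus. That of Jensen
and Len \cite{jl} rests on the nonarchimedean uniformization of the Jacobian,
the identification of its skeleton with the tropical Jacobian \cite{br}, the
Riemann--Mumford relation, and the Arf invariant. That of Caporaso, Melo and
Pacini \cite{cmp} rests on the moduli space of stable spin curves and its
tropicalization. See also \cite{panizzut} for hyperelliptic curves and
\cite{lm} for generic tropically smooth quartics.

Our argument is specific to $K_4$-curves, and in exchange it needs none of
this machinery. We take for granted what goes into the statement of
Theorem~\ref{t:intro}: the 28 classes on $X$, the seven classes on $\Gamma$,
and the specialization map. The only further tools are the dualizing sheaf of
a stable curve and Nakayama's lemma. From \cite{cj} we keep the idea of
choosing an equation $f$ for $X$ that reduces to $xyz(x+y+z)$ and sorting the
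bitangents by their reductions. The identity
\[
f(x,y,ax+by)=(ux^2+vxy+wy^2)^2,
\]
read modulo the maximal ideal, shows that there are seven possible reductions
and that each occurs at most four times, hence exactly four times. These seven
lines correspond to the seven cycles of $K_4$. The reduction of a bitangent
then determines its tropical theta characteristic, because the edges outside a
cycle of $K_4$ form a forest.

Section~\ref{s:prelim} states the standard facts that we use, and
Section~\ref{s:proof} contains the entire proof.

\section{Preliminaries}\label{s:prelim}

Let $R$ be the valuation ring of $K$, let $\mm$ be its maximal ideal, and let
$k=R/\mm$. A bar denotes reduction modulo $\mm$. A polynomial over $R$ is
\emph{primitive} if its reduction is nonzero. A line in $\PP^2_K$ is reduced
by reducing a primitive equation for it. Throughout, $X$ is a $K_4$-curve with
minimal skeleton $\Gamma$.

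\subsection{Metric graphs}
Write $V_1,\dots,V_4$ for the vertices of $\Gamma$ and $E_{ij}$ for the edge
joining $V_i$ to $V_j$. A \emph{rational function} on $\Gamma$ is a continuous
piecewise linear function $F$ with integer slopes and finitely many pieces.
The coefficient of a point in $\dv F$ is the sum of the \emph{incoming} slopes
of $F$ at that point, and we write $D\sim D'$ if $D-D'=\dv F$ for some such
$F$. The canonical divisor is $K_\Gamma=V_1+V_2+V_3+V_4$.

The graph $\Gamma$ has seven cycles: four triangles and three 4-cycles. The
edges outside a triangle form a star, and the two edges outside a 4-cycle are
disjoint. In both cases they form a forest.

\subsection{Stable models}\label{ss:models}
Let $\mcx/R$ be the stable model of $X$. Its special fiber $\mcx_k$ has dual
graph $K_4$. Thus it has four components $C_1,\dots,C_4$ and six nodes
$p_{ij}=C_i\cap C_j$. Each $C_i$ is a $\PP^1$, since $\Gamma$ already has
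genus 3.

The relative dualizing sheaf $\omega$ is a line bundle on $\mcx$ that
restricts to the canonical bundle on $X$. A section of $\omega$ on $\mcx_k$
consists of a differential on each $C_i$, regular except for at most simple
poles at the nodes, such that the two residues at each node sum to zero
\cite[\S1]{dm}. By cohomology and base change, $H^0(\mcx,\omega)$ is a free
$R$-module of rank 3 whose base changes to $K$ and $k$ are $H^0(X,\omega)$ and
$H^0(\mcx_k,\omega)$.

\subsection{Theta characteristics}\label{ss:theta}
A \emph{theta characteristic} of a curve or a metric graph is a divisor class
whose double is canonical. It is \emph{effective} if it contains an effective
divisor. A \emph{bitangent} of a smooth plane quartic is a line that cuts out
a divisor $2P+2Q$, where $P=Q$ is allowed. Sending this line to $[P+Q]$ is a
bijection from bitangents to effective theta characteristics. In
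characteristic different from 2 there are 28 of each; see
\cite[\S6.1]{dolgachev} and \cite{mumford}.

For a cycle $S\subset\Gamma$, let $d_S\colon\Gamma\to\RR$ be the distance to
$S$. By \cite{zharkov} (see also \cite[\S4]{jl}), the equation
\begin{equation}\label{eq:zharkov}
2D_S=K_\Gamma+\dv d_S
\end{equation}
defines an effective divisor $D_S$, and $S\mapsto[D_S]$ is a bijection from
the seven cycles to the effective theta characteristics of $\Gamma$.

\subsection{Specialization}\label{ss:spec}
The retraction $\tau\colon X^{\mathrm{an}}\to\Gamma$ induces a linear map
$\tau_*$ from divisors on $X$ to divisors on $\Gamma$. We use three of its
basic properties, for which we refer to \cite{bpr}.
\begin{enumerate}
\item[(S1)] If $P\in X(K)$ reduces to a point of $C_i$ that is not a node,
then $\tau(P)=V_i$.
\item[(S2)] Interior points of $E_{ij}$ reduce to $p_{ij}$. Hence a unit of
$\mathcal O_{\mcx,p_{ij}}$ has absolute value 1 along $E_{ij}$.
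\item[(S3)] (Slope Formula, \cite[Theorem 5.15]{bpr}.) For $g\in K(X)^*$, the
restriction $F$ of $-\log|g|$ to $\Gamma$ is a rational function, and
$\dv F=\tau_*\dv g$.
\end{enumerate}
By (S3), $\tau_*$ descends to divisor classes. This is the specialization map
in Theorem~\ref{t:intro}.

\section{Bitangents of quartics in $K_4$-form}\label{s:proof}

We begin with the normal form introduced in \cite[\S3]{cj}.

\begin{definition}
A smooth plane quartic is in \emph{$K_4$-form} if it has an equation
$f\in R[x,y,z]$ with $\ov f=xyz(x+y+z)$.
\end{definition}

Put $(x_1,x_2,x_3,x_4)=(x,y,z,-x-y-z)$. Let $L_i\subset\PP^2_k$ be the line
$x_i=0$, and let $q_{ij}=L_i\cap L_j$. The next lemma is part of
\cite[Theorem 3.2]{cj}. We prove it using the familiar description of
differentials on a graph curve by their residues; compare \cite{be}.

\begin{lemma}\label{l:form}
There is a morphism $\phi\colon\mcx\to\PP^2_R$ that embeds $X$ as a quartic in
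$K_4$-form and maps each $C_i$ onto $L_i$. In particular,
$\phi(p_{ij})=q_{ij}$.
\end{lemma}

\begin{proof}
A differential on $\PP^1$ with simple poles is determined by its residues, and
these are arbitrary subject to having sum zero. Taking residues therefore
identifies $H^0(\mcx_k,\omega)$ with $H_1(\Gamma,k)$. Regard $\Gamma$ as the
edge graph of an oriented tetrahedron, and let $s_i$ be the section given by
the boundary of the face opposite $V_i$. Then $s_1+s_2+s_3+s_4=0$, and
$s_1,s_2,s_3$ form a basis. The section $s_i$ vanishes identically on $C_i$.
On any other component $C_j$ it is a nonzero section of a line bundle of
degree $-2+3=1$, so its only zero there is $p_{ij}$. Thus the zero set of
$s_i$ is exactly $C_i$.

Lift $s_1,s_2,s_3$ to a basis of $H^0(\mcx,\omega)$. The lifts have no common
zero on $\mcx_k$, hence none on $\mcx$ by properness, so they define a
morphism $\phi\colon\mcx\to\PP^2_R$. It maps $C_i$ into $L_i$, and hence onto
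$L_i$, since the three nodes on $C_i$ have distinct images $q_{ij}$.

On $X$ the morphism $\phi$ is the canonical map, which is either a double
cover of a conic or an embedding as a quartic. Let $f$ be a primitive equation
of the image. As $X$ is dense in $\mcx$, the form $\ov f$ vanishes on all four
lines $L_i$. So $f$ is a quartic, and after scaling by a unit,
$\ov f=xyz(x+y+z)$.
\end{proof}

From now on we identify $X$ with the quartic $V(f)$. To each cycle
$S\subset\Gamma$ we attach a line $\lambda_S\subset\PP^2_k$. If $S$ is the
triangle that avoids $V_i$, let $\lambda_S=L_i$. If $S$ is the 4-cycle that
omits $E_{ij}$ and $E_{mn}$, let $\lambda_S$ be the line $x_i+x_j=0$, which is
also the line $x_m+x_n=0$. These seven lines are distinct, since their
equations are
\[
x,\quad y,\quad z,\quad x+y+z,\quad x+y,\quad x+z,\quad y+z.
\]
Exactly two of the forms $x_1,\dots,x_4$ vanish at $q_{ij}$, namely $x_i$ and
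$x_j$. It follows that
\begin{equation}\label{eq:incidence}
E_{ij}\subset S\quad\Longleftrightarrow\quad q_{ij}\notin\lambda_S.
\end{equation}

For families of complex quartics, the following count is due to Caporaso and
Sernesi \cite[\S3.4, case 11]{cs}. We obtain it directly from the usual
equations for a bitangent, treating all seven lines at once.

\begin{proposition}\label{p:four}
Every bitangent of $X$ reduces to one of the seven lines $\lambda_S$, and each
$\lambda_S$ is the reduction of exactly four bitangents.
\end{proposition}

\begin{proof}
Suppose that a line $\lambda\subset\PP^2_k$ is the reduction of exactly
$N\ge1$ bitangents. Since $28=7\cdot4$, it suffices to show that $\lambda$ is
one of the seven lines and that $N\le4$.

The six points $q_{ij}$ are not collinear, so $\lambda$ misses one of them.
Permuting $x_1,\dots,x_4$ preserves both $\ov f=-x_1x_2x_3x_4$ and the set of
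seven lines, so we may assume that $\lambda$ misses $q_{12}=(0:0:1)$. Then
$\lambda$ has an equation $z=\alpha x+\beta y$. The lines reducing to
$\lambda$ are the lines $z=ax+by$ with $a,b\in R$ and
$(\ov a,\ov b)=(\alpha,\beta)$. Such a line is a bitangent if and only if
\begin{equation}\label{eq:square}
f(x,y,ax+by)=(ux^2+vxy+wy^2)^2
\end{equation}
for some $u,v,w\in K$, and these lie in $R$ by Gauss's lemma. The left side is
nonzero because $X$ contains no line, so each bitangent gives exactly two
triples $\pm(u,v,w)$. Hence the set $Z\subset R^5$ of solutions $(a,b,u,v,w)$
of \eqref{eq:square} with $(\ov a,\ov b)=(\alpha,\beta)$ has $2N$ elements.

Now view $a,b,u,v,w$ as functions $Z\to R$. Let $A$ be the $R$-algebra of
functions that they generate, and let $B=A/\mm A$. Every $t\in A$ satisfies
the monic equation $\prod_{\zeta\in Z}(t-t(\zeta))=0$. So $A$ is a finitely
generated $R$-module, and
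\[
(a-\alpha)^{2N}=(b-\beta)^{2N}=0\quad\text{in }B.
\]
By polynomial interpolation, $A$ spans the $2N$-dimensional $K$-vector space
of all functions $Z\to K$. Thus the $R$-module $A$ needs at least $2N$
generators, and Nakayama's lemma gives
\[
2N\le\dim_kB.
\]

The identity \eqref{eq:square} holds in $A[x,y]$, and so in $B[x,y]$. There
its left side equals $xy\,(ax+by)\bigl((a+1)x+(b+1)y\bigr)$. Comparing
coefficients, we find that in $B$,
\begin{equation}\label{eq:five}
\begin{gathered}
u^2=0,\qquad w^2=0,\qquad 2uv=a(a+1),\qquad 2vw=b(b+1),\\
v^2+2uw=2ab+a+b.
\end{gathered}
\end{equation}
The ring $B'=B/(u,w)$ is nonzero, since $B\ne0$ and $u,w$ are nilpotent. In
$B'$ the element $a$ is a root of both $T(T+1)$ and $(T-\alpha)^{2N}$, hence
of their greatest common divisor in $k[T]$. As $T(T+1)$ has simple roots in
every characteristic, this forces $\alpha\in\{0,-1\}$ and $a=\alpha$ in $B'$.
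In the same way, $\beta\in\{0,-1\}$ and $b=\beta$ in $B'$. In particular
$\lambda$ is defined by $z$, $x+z$, $y+z$ or $x+y+z$, so it is one of the
seven lines.

Finally, the last relation in \eqref{eq:five} shows that $v^2$ is a scalar in
$B'$, so $B'$ is spanned over $k$ by $1$ and $v$. Since $u^2=w^2=0$, the
products of $1,v$ with $1,u,w,uw$ span $B$. Therefore $2N\le\dim_kB\le8$.
\end{proof}

It remains to pass from lines to divisor classes on $\Gamma$. We do this by
looking at the parity of slopes, a device also used in \cite[\S5]{jl} and
\cite[\S3]{cmp}. The result contains Theorem~\ref{t:intro}.

\begin{theorem}\label{t:main}
If a bitangent of $X$ with contact points $P,Q$ reduces to $\lambda_S$, then
$\tau_*(P+Q)\sim D_S$. Consequently, each effective theta characteristic of
$\Gamma$ is the specialization of exactly four effective theta characteristics
of $X$.
\end{theorem}

\begin{proof}
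Let $\ell$ be a primitive equation of the bitangent, and put $D=\tau_*(P+Q)$.
Since $k$ is infinite, we can choose a linear form $h$ over $R$ such that
$\ov h$ vanishes at none of the six points $q_{ij}$. By Gauss's lemma, the
restriction of $f$ to the line $h=0$ is a product of four primitive linear
forms. So the four points of $X\cap V(h)$ reduce to the four points
$L_i\cap V(\ov h)$, each of which lies on only one of $L_1,\dots,L_4$. By
Lemma~\ref{l:form} and (S1), they retract to $V_1,\dots,V_4$.

Let $F$ be the restriction of $-\log|\ell/h|$ to $\Gamma$. By (S3),
\[
\dv F=2D-K_\Gamma.
\]
If $E_{ij}\subset S$, then neither $\ov\ell$ nor $\ov h$ vanishes at $q_{ij}$,
by \eqref{eq:incidence} and the choice of $h$. So $\ell/h$ is a unit at
$p_{ij}$, and $F=0$ on $E_{ij}$ by (S2). In view of \eqref{eq:zharkov}, the
function $G=F-d_S$ therefore satisfies
\[
G|_S=0,\qquad \dv G=2(D-D_S).
\]

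Subdivide $\Gamma$ into segments on which $G$ is linear, and consider those on
which the slope of $G$ is odd. All coefficients of $\dv G$ are even, so an
even number of these segments meet at each vertex of the subdivision. If there
were any such segments, their union would thus contain a cycle. But they lie
in the edges outside $S$, which form a forest. Hence every slope of $G$ is
even. So $G/2$ is a rational function on $\Gamma$ with divisor $D-D_S$, and
$D\sim D_S$.

The second assertion now follows from Proposition~\ref{p:four} and the two
bijections in \S\ref{ss:theta}.
\end{proof}

\begin{remark}\label{r:char2}
Suppose that $\operatorname{char}K=2$. Lemma~\ref{l:form} and the first
assertion of Theorem~\ref{t:main} hold with the same proofs. Now
$f(x,y,ax+by)$ is a square exactly when its coefficients of $x^3y$ and $xy^3$
vanish. These coefficients are polynomials in $R[a,b]$ that reduce to $a(a+1)$
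and $b(b+1)$. By Hensel's lemma, they have exactly one common zero in $R^2$
above each point of $\{0,1\}^2$, and they have no others in $R^2$. By the
symmetry used in Proposition~\ref{p:four}, $X$ has exactly seven bitangents,
one reducing to each $\lambda_S$. So in this case specialization is a
bijection between the effective theta characteristics of $X$ and those of
$\Gamma$. For the agreement between tropical counts and counts in
characteristic 2, see \cite{pt}.
\end{remark}

\end{document}
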